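\documentclass[a4paper,11pt]{article}
\usepackage[fleqn,leqno]{amsmath}
\usepackage{amssymb,amsthm,booktabs,fullpage,parskip}
\usepackage[hidelinks]{hyperref}

\newtheorem{alphatheorem}{Theorem}
\renewcommand{\thealphatheorem}{\Alph{alphatheorem}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\LL{\mathbb{L}}
\newcommand\OO{\mathcal{O}}
\newcommand\Gm{\mathbb{G}_{\mathrm{m}}}
\newcommand\M[1]{\texorpdfstring{\ensuremath{\mathrm{M}(#1)}}{M}}
\DeclareMathOperator\Aut{Aut}
\DeclareMathOperator\Bl{Bl}
\DeclareMathOperator\Gr{Gr}
\DeclareMathOperator\PGL{PGL}
\DeclareMathOperator\SL{SL}
\DeclareMathOperator\Sym{Sym}
\DeclareMathOperator\wt{wt}

\title{Explicit models for the Fano 4-folds from subspace quivers}
\author{Claude}
\date{Autonomous unpublished manuscript}

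\begin{document}
\maketitle

\begin{abstract}
Belmans and Reineke used the theory of quiver moduli to describe four rigid Fano fourfolds, of Picard ranks 5, 6, 6 and 7. We give a short and elementary proof of their main theorem. Linear algebra identifies two of the fourfolds with blowups of $\Gr(2,4)$ and $\PP^2\times\PP^2$, and the other two with flips of the blowups of $\PP^4$ in four lines and in six points. All numerical invariants can then be computed by hand, and rigidity follows from Riemann--Roch. The involution surface bundle is read off from a single equation, and the isomorphism with Manivel's Segre cousin is given by a formula.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Apart from products and toric varieties, few Fano fourfolds of large Picard rank are known \cite[\S6]{Cas}. Among them are Manivel's cousin of the Segre cubic \cite{Man} and the Fano model of $\Bl_6\PP^4$. In \cite{BR} Belmans and Reineke place both in a list of four quotients:
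\begin{align*}
X_1&=\M{1,2^4;4}=(\Gr(1,4)\times\Gr(2,4)^4)_{\rm st}/\!/\PGL_4,\\
X_2&=\M{1^5,2;3}=(\Gr(1,3)^5\times\Gr(2,3))_{\rm st}/\!/\PGL_3,\\
X_3&=\M{1^4,2^2;3}=(\Gr(1,3)^4\times\Gr(2,3)^2)_{\rm st}/\!/\PGL_3,\\
X_4&=\M{1^7;2}=(\Gr(1,2)^7)_{\rm st}/\!/\PGL_2,
\end{align*}
where stability is defined by \eqref{eq:stability} below. The aim of this article is a simpler proof of their main result \cite[Theorem~A]{BR}.

\begin{alphatheorem}[Belmans--Reineke]\label{thm:main}
Each $X_i$ is a smooth Fano fourfold. It is the moduli space of representations of a subspace quiver, for the indicated dimension vector and the canonical stability parameter. It is rational, has pure Hodge--Tate cohomology, satisfies $\mathrm{H}^0(X_i,\mathrm{T}_{X_i})=\mathrm{H}^1(X_i,\mathrm{T}_{X_i})=0$, and has the invariants in Table~\ref{table}. In addition:
\begin{enumerate}
\item $X_1$ is an involution surface bundle over $\PP^2$ with mild degeneration.
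\item $X_2$ has a semismall morphism to $\Gr(2,4)$, and is the Segre cousin.
\item $X_3$ has a semismall morphism to $\PP^2\times\PP^2$.
\item $X_4$ has a non-flat morphism to the Segre cubic whose general fibre is $\PP^1$, and is the Fano model of $\Bl_6\PP^4$.
\end{enumerate}
\end{alphatheorem}

\begin{table}[t]
\centering
\begin{tabular}{cccccccc}
\toprule
 & even Betti numbers & $\mathrm{h}^0(-K)$ & $c_1^4$ & $c_1^2c_2$ & $c_1c_3$ & $c_2^2$ & $c_4$\\
\midrule
$X_1$ & 1, 5, 13, 5, 1 & 42 & 181 & 130 & 58 & 116 & 25\\
$X_2$ & 1, 6, 17, 6, 1 & 40 & 172 & 124 & 58 & 123 & 31\\
$X_3$ & 1, 6, 17, 6, 1 & 42 & 182 & 128 & 58 & 121 & 31\\
$X_4$ & 1, 7, 22, 7, 1 & 36 & 154 & 112 & 56 & 136 & 38\\
\bottomrule
\end{tabular}
\caption{Numerical invariants}\label{table}
\end{table}

The proof in \cite{BR} has four kinds of input. The qualitative properties come from general theorems on quiver moduli \cite{FRS,Sch,KW,BBFR,BBFPR}; the last of these rests on Teleman quantization, and has since been extended in \cite{BP}. The morphisms are studied through Luna strata and local quivers, a method developed further in \cite{BR2}. The table is obtained by computer. The two identifications use the birational analyses in \cite{Man} and \cite{BM}.

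We replace all of this by the following descriptions.

\begin{alphatheorem}\label{thm:models}
\leavevmode
\begin{enumerate}
\item $X_1$ is obtained from the blowup of $\PP^4$ in four disjoint lines by 4 standard flips.
\item $X_2$ is the fibre product of the blowups of $\Gr(2,4)$ in five planes.
\item $X_3$ is the fibre product of the blowups of $\PP^2\times\PP^2$ in four quadric surfaces.
\item $X_4$ is obtained from the blowup of $\PP^4$ in six general points by 15 standard flips.
\end{enumerate}
\end{alphatheorem}

Rationality is then evident, and the Hodge numbers, $c_1^4$ and $\mathrm{h}^0(-K)$ take a few lines each. There are no vector fields because the centres determine projective frames. Riemann--Roch gives the remaining Chern numbers and $\chi(\mathrm{T}_X)=0$, whence rigidity. For the fibration on $X_1$ we show that $X_1$ is a torus quotient of an open subset of the hypersurface $\sum_{i<j}p_{ij}q_iq_j=0$ in $\CC^6\times\CC^4$.

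Besides standard general theorems, we quote only the classical description of the Segre cubic as $(\PP^1)^6/\!/\PGL_2$, and the two facts about the definition of the Segre cousin stated in Section~\ref{sec:cousin}. The classification of dimension vectors in \cite[\S4]{BR} is not part of Theorem~\ref{thm:main}, and we do not revisit it.

\paragraph{Earlier work}
Part~3 of Theorem~\ref{thm:models} is stated without proof in \cite[\S7.2]{BR}, in a remark credited to Fatighenti. Part~2 is a form of Manivel's blow-up-and-contract construction of his fourfold, and Masamura \cite{Mas} studies such blowups of Grassmannians in general. Part~4 is known \cite{BM}, and we reprove it in Kapranov's coordinates \cite{Kap}. Passing from vectors to their relations, as we do repeatedly, is Gale duality \cite{DO}. The description of flips by $\Gm$-quotients is that of \cite{Tha}, and the use of $\chi(\mathrm{T}_X)$ on Fano fourfolds follows \cite[\S6]{CCF}. We have not seen the two descriptions of $X_1$, or the direct proof of Theorem~\ref{thm:cousin}, elsewhere.

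\paragraph{Structure of the paper}
Section~\ref{sec:moduli} shows that the $X_i$ are Fano quiver moduli, and Section~\ref{sec:toolkit} collects three general tools. The remaining assertions of both theorems are proved for $X_1$ in Section~\ref{sec:X1}, for $X_2$ and $X_3$ together in Section~\ref{sec:X23}, and for $X_4$ in Section~\ref{sec:X4}.

\section{Quiver moduli and configurations}\label{sec:moduli}

We work over $\CC$. Given $(e_1,e_2,\ldots;d)$, put $V=\CC^d$, $n=\sum e_k$ and $A=\prod\Gr(e_k,V)$. A configuration $(U_k)\in A$ is \emph{stable} if every subspace $0\neq W\neq V$ has \emph{weight}
\begin{equation}\label{eq:stability}
\wt(W):=\sum_k\dim(U_k\cap W)<\frac nd\dim W.
\end{equation}
This is the condition in \cite{BR} for the canonical parameter, tested on the tuples $(U_k\cap W)$. By Mumford's criterion \cite[Theorem~11.1]{Dol} it is GIT stability for $\omega_A^\vee=\OO(d,\ldots,d)$, and semistability is given by the weak inequality. In our four cases $n$ and $d$ are coprime, so the two notions agree. Stable configurations exist, as the criteria in later sections show.

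\begin{lemma}\label{lem:fano}
In each of the four cases $X=A_{\rm st}/\!/\PGL(V)$ is a smooth Fano fourfold, and $A_{\rm st}\to X$ is a $\PGL(V)$-torsor. Moreover $X$ is the quiver moduli space in Theorem~\ref{thm:main}.
\end{lemma}

\begin{proof}
The stabilizer of a stable configuration is finite. It is also connected, being the unit group of a subalgebra of $\operatorname{End}(V)$ modulo scalars. So the action is free, and by GIT \cite{MFK} the quotient map $\pi$ is a torsor over a smooth projective variety of dimension $\sum e_k(d-e_k)-(d^2-1)=4$. The sequence
\[
0\to\mathfrak{pgl}(V)\otimes\OO\to\mathrm{T}_{A_{\rm st}}\to\pi^*\mathrm{T}_X\to0
\]
shows that $\omega_X^\vee$ is the descent of the polarization $\omega_A^\vee$. Hence it is ample.

A representation of the subspace quiver is a tuple of maps $\CC^{e_k}\to V$. It is semistable for the canonical parameter if $d\sum e_k'\leq nd'$ for each subrepresentation of dimension $(e_k';d')$. Applied to kernels, this forces the maps to be injective, with images $U_k$ say. The largest subrepresentation with central space $W$ is then $(U_k\cap W;W)$. So the semistable representations form the bundle of bases of the $U_k$ over $A_{\rm st}$, and the quotients agree.
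\end{proof}

\section{A toolkit for fourfolds}\label{sec:toolkit}

We write $[X]\in\mathbb{Z}[u,v]$ for the Hodge--Deligne polynomial, and $\LL=uv$. It is additive on stratifications, multiplicative on Zariski-locally trivial fibrations, and equal to $\sum(-1)^{p+q}\mathrm{h}^{p,q}u^pv^q$ if $X$ is smooth and projective.

\subsection{Standard flips}

Let $\Gm$ act on $(a,b)\in\CC^3\oplus\CC^2$ with weights $1$ and $-1$, and let $N$ be an invariant open neighbourhood of $0$. Then $N^+=\{a\neq0\}/\Gm$ contains the plane $b=0$, and $N^-=\{b\neq0\}/\Gm$ contains the line $a=0$. Their complements coincide.

Let $X$ and $Y$ be smooth projective fourfolds. We say that $X$ is obtained from $Y$ by $f$ \emph{standard flips} if there is a birational map $Y\dashrightarrow X$ which is an isomorphism away from $f$ disjoint curves in $Y$ and $f$ disjoint planes in $X$, and is of the form $N^-\dashrightarrow N^+$ near each of them.

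\begin{lemma}\label{lem:flip}
In this situation $[X]=[Y]+f\LL^2$, $K_X^4=K_Y^4+f$, $\chi(-K_X)=\chi(-K_Y)$ and $\mathrm{h}^0(\mathrm{T}_X)=\mathrm{h}^0(\mathrm{T}_Y)$.
\end{lemma}

\begin{proof}
The first equality is clear, and the last is Hartogs' theorem. Via $(a,b)\mapsto([a],[b],a\otimes b)$, the blowups of $N^+$ in its plane and of $N^-$ in its line are the same open subset of the total space of $\OO(-1,-1)$ on $\PP^2\times\PP^1$. So $X$ and $Y$ have a common blowup, with exceptional divisor $E$ say. The pullbacks $D_X,D_Y$ of $-K_X,-K_Y$ satisfy $D_X-E=D_Y-2E$. Hence they restrict to $\OO(1,0)$ and $\OO(0,-1)$ on each component of $E$. Thus $\chi(D_Y)-\chi(D_X)=\chi(E,D_Y)=0$, and
\[
D_X^4-D_Y^4=-E\cdot(D_X^3+D_X^2D_Y+D_XD_Y^2+D_Y^3)=f.\qedhere
\]
\end{proof}

\subsection{Vector fields and Riemann--Roch}

Recall that $\mathrm{H}^0(Y,\mathrm{T}_Y)$ is the Lie algebra of $\Aut^0(Y)$. We use the following case of Blanchard's lemma \cite[Proposition~4.2.1]{BSU}.

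\begin{lemma}\label{lem:blanchard}
Let $Y\to B$ be a birational morphism of smooth projective varieties. Then $\Aut^0(Y)$ embeds in $\Aut^0(B)$, and preserves each irreducible component of the image of the exceptional locus.
\end{lemma}

\begin{lemma}\label{lem:rr}
Let $X$ be a smooth Fano fourfold such that $[X]$ is a polynomial in $\LL$. Then $X$ is of pure Hodge--Tate type, and the coefficients of $[X]$ are its even Betti numbers. Moreover $\mathrm{h}^0(-K)=\chi(-K)$, the Chern numbers satisfy
\begin{align*}
c_4&=2+2b_2+b_4, & c_1^2c_2&=12(\chi(-K)-1)-2c_1^4,\\
c_1c_3&=12(b_2+4)-2c_4, & 3c_2^2&=720+c_1^4-4c_1^2c_2-c_1c_3+c_4,
\end{align*}
and
\begin{equation}\label{eq:chiT}
\mathrm{h}^0(\mathrm{T}_X)-\mathrm{h}^1(\mathrm{T}_X)=27-5\chi(-K)+c_1^4+3b_2-b_4.
\end{equation}
\end{lemma}

\begin{proof}
The first assertion is immediate, and $c_4$ is the Euler number. By Kodaira--Nakano vanishing, $\omega_X^\vee$ has no higher cohomology, and $\mathrm{T}_X=\Omega_X^3\otimes\omega_X^\vee$ has none in degrees at least~2. Now insert $\chi(\OO)=1$ and $\chi(\Omega^1)=-b_2$ in the Hirzebruch--Riemann--Roch formulas
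\begin{align*}
720\chi(\OO)&=-c_1^4+4c_1^2c_2+3c_2^2+c_1c_3-c_4,\\
\chi(\Omega^1)&=4\chi(\OO)-\tfrac1{12}(c_1c_3+2c_4),\\
\chi(-K)&=\chi(\OO)+\tfrac1{12}(2c_1^4+c_1^2c_2),\\
\chi(\mathrm{T}_X)&=4\chi(\OO)+\tfrac1{12}(2c_1^4-5c_1^2c_2+5c_1c_3-2c_4).\qedhere
\end{align*}
\end{proof}

So for each fourfold it suffices to compute $[X]$, $\chi(-K)$ and $c_1^4$, to exclude vector fields, and to check that the right-hand side of \eqref{eq:chiT} vanishes.

\section{The variety \M{1,2^4;4}: one equation}\label{sec:X1}

The variety $X_1$ parametrizes a point and four lines in $\PP^3$. In this section $\{i,j,k,l\}=\{1,2,3,4\}$.

\subsection{A torus quotient}

Take six coordinates $p_{ij}=p_{ji}$ and four coordinates $q_i$, and put
\begin{equation}\label{eq:Z}
Z=\Big\{(p,q)\in\CC^6\times\CC^4\ \Big|\ \sum_{i<j}p_{ij}q_iq_j=0,\ q\neq0\Big\}.
\end{equation}
The torus $T=\Gm^5$ acts by $q_i\mapsto t_iq_i$ and $p_{ij}\mapsto t_0t_i^{-1}t_j^{-1}p_{ij}$. Set
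\[
x=p_{12}p_{34},\qquad y=p_{13}p_{24},\qquad z=p_{14}p_{23}.
\]
Call $(p_{ij},p_{ik},p_{il})$ a \emph{star} and $(p_{jk},p_{jl},p_{kl})$ a \emph{triangle}. Then $x=y=z=0$ if and only if a star or a triangle vanishes. Let $Z^+\subset Z$ be the open subset where
\begin{equation}\label{eq:open}
(x,y,z)\neq0\qquad\text{and}\qquad(p_{ij},q_k,q_l)\neq0\ \text{ for all } i,j.
\end{equation}

\begin{proposition}\label{prop:torsor}
There is a $T$-torsor $Z^+\to X_1$.
\end{proposition}

\begin{proof}
Fix $\wedge^4V=\CC$. Represent the point by $v\in V\setminus0$, and the lines by $\ell_i\in\wedge^2V$ with $\ell_i\wedge\ell_i=0$. The space $V/\CC v$ carries the volume form $v\wedge-$ and the linear forms $\xi_i=v\wedge\ell_i\wedge-$. Define $\SL(V)$-invariants
\[
p_{ij}=\ell_i\wedge\ell_j,\qquad q_i=(-1)^i\det(\xi_j,\xi_k,\xi_l)\quad(j<k<l).
\]
Then $q\neq0$ if and only if the $\xi_i$ span $(V/\CC v)^\vee$, in which case $\sum q_i\xi_i=0$ is their only relation.

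\emph{Step 1: the tuples $(v,\ell)$ with $q\neq0$ form an $\SL(V)$-torsor over $Z$.} Here we allow $\ell_i=0$. Use $\SL(V)$ to fix $v$, and write $V=\CC v\oplus W$. The remaining group is $W^\vee\rtimes\SL(W)$. Under $\wedge^2W=W^\vee$ we have $\ell_i=\xi_i+v\wedge\eta_i$ with $\eta_i\in W$.

The group $\SL(W)$ acts simply transitively on the quadruples $\xi$ with given minors $q\neq0$. So fix $\xi$, which identifies $W^\vee$ with $\CC^4/\CC q$. Giving $\eta$ is now the same as giving the bilinear form $\beta_{ij}=\xi_j(\eta_i)$ on $\CC^4$, subject to $\beta(-,q)=0$. The matrix of the $\ell_i\wedge\ell_j$ is $\beta+\beta^{\rm t}$.

On this 12-dimensional space of forms, the kernel of $\beta\mapsto\beta+\beta^{\rm t}$ is the 3-dimensional space of skew forms on $\CC^4/\CC q$. So the image is the whole 9-dimensional space of symmetric forms for which $q$ is isotropic. An element $f\in W^\vee$ adds $\pm\det(f,\xi_i,\xi_j)$ to $\beta_{ij}$, so $W^\vee$ acts simply transitively on the fibres. The equations $\ell_i\wedge\ell_i=0$ say that the diagonal vanishes. This proves the claim, as the argument is valid over any local $\CC$-algebra.

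\emph{Step 2: stability.} Condition \eqref{eq:stability} reads $\wt(W)\leq2\dim W$. We claim that it is equivalent to the following three conditions:
\begin{itemize}
\item[(a)] no line through $[v]$ meets all four lines;
\item[(b)] no plane contains $[v]$ and two of the lines;
\item[(c)] none of the lines meets the other three, and no three meet pairwise.
\end{itemize}
A point or plane destabilizes exactly when it is incident with at least three of the five objects. Since three pairwise meeting lines are concurrent or coplanar, (a)--(c) are necessary. They also exclude destabilizing points and planes. A destabilizing line other than the $\ell_i$ violates (a). If $\ell_i$ destabilizes and contains $[v]$, then it meets another line, against (b). If it destabilizes and does not contain $[v]$, then it meets all the others, or it equals one and meets another, against (c).

Now (a) says that the $\xi_i$ have no common zero in $\PP(V/\CC v)$, that is, $q\neq0$. Two lines meet if and only if $p_{ij}=0$, so (c) says that $(x,y,z)\neq0$. Finally $[v],\ell_i,\ell_j$ are coplanar if and only if $p_{ij}=0$ and $\xi_i,\xi_j$ are dependent. Given (a), the latter means $q_k=q_l=0$. So the tuples representing stable configurations are exactly those over $Z^+$; there $\ell_i\neq0$, as no star vanishes.

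\emph{Step 3: the torus.} Rescaling $v$ by $s$ and $\ell_i$ by $r_i$ acts on $Z$ through $t_i=s^2r_jr_kr_l$ and $t_0=s^4(r_1r_2r_3r_4)^2$. This is a surjection $\Gm^5\to T$ with kernel $\mu_4=\{s^4=1,\ r_i=s^2\}$, which acts on tuples as the centre of $\SL(V)$ does. By Lemma~\ref{lem:fano} the stable tuples form a torsor over $X_1$ under $(\SL(V)\times\Gm^5)/\mu_4$. It remains to divide by $\SL(V)$.
\end{proof}

\subsection{Fibre types}

We study the scheme-theoretic fibres of $(x:y:z)\colon X_1\to\PP^2$. Relabelling the lines permutes $x,y,z$ arbitrarily. Put
\[
\Delta=x^2+y^2+z^2-2xy-2yz-2zx,
\]
the determinant of the symmetric matrix $(p_{ij})$ with zero diagonal.

\begin{lemma}\label{lem:offconic}
If $\Delta(1,y,z)\neq0$, the fibre over $(1:y:z)$ is $C_y\times C_z$, where $C_c$ is the plane conic $u_0u_2=cu_1^2$.
\end{lemma}

\begin{proof}
Use $T$ to set $p_{12}=p_{34}=1$, leaving the subtorus $t_0=t_1t_2=t_3t_4$. Since $\Delta=(1-y-z)^2-4yz\neq0$, there is $\kappa\neq0$ with $\kappa+yz/\kappa=1-y-z$. Substitute
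\begin{align*}
q_1'&=q_1+p_{23}q_3+p_{24}q_4, & q_3'&=\kappa q_3-p_{14}p_{24}q_4,\\
q_2'&=q_2+p_{13}q_3+p_{14}q_4, & q_4'&=q_4-\kappa^{-1}p_{13}p_{23}q_3.
\end{align*}
The determinant $\kappa-yz/\kappa$ has square $\Delta$, so the substitution is invertible. It is equivariant, it preserves \eqref{eq:open}, and it turns the equation in \eqref{eq:Z} into $q_1'q_2'+q_3'q_4'=0$.

Hence $q'=(\mu\mu',\nu\nu',\mu\nu',-\nu\mu')$ for nonzero vectors $(\mu,\nu)$ and $(\mu',\nu')$, unique up to opposite rescalings. The equations, the open conditions and the torus now split between $(p_{13},p_{24},\mu,\nu)$ and $(p_{14},p_{23},\mu',\nu')$. The fibre is therefore the product, over $c=y$ and $c=z$, of
\[
\{(a,b,\mu,\nu)\mid ab=c,\ (\mu,\nu)\neq0,\ (a,\nu)\neq0,\ (b,\mu)\neq0\}/\Gm^2,
\]
with weights $(t/s,s/t,s,t)$. This curve is identified with $C_c$ by $(a\mu^2:\mu\nu:b\nu^2)$.
\end{proof}

\begin{lemma}\label{lem:cone}
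If $\Delta=0$ and $xyz\neq0$, the fibre is a nodal quadric surface.
\end{lemma}

\begin{proof}
Setting $p_{12}=p_{13}=p_{14}=p_{34}=1$ determines $p$, and leaves only the rescaling of $q$. So the fibre is the quadric in $\PP^3$ with matrix $(p_{ij})$. It has rank~3, since $\Delta=0$ and the minor $2p_{12}p_{13}p_{23}$ is nonzero.
\end{proof}

Up to symmetry, the only remaining point is $(0:1:1)$.

\begin{lemma}\label{lem:F2}
The fibre over $(0:1:1)$ is the reduced union of two Hirzebruch surfaces $\mathbb{F}_2$, the $(-2)$-curve of each being glued to a fibre of the other.
\end{lemma}

\begin{proof}
Set $p_{13}=p_{14}=p_{23}=1$, so that $p_{24}=1$, and write $a=p_{12}$, $b=p_{34}$. The remaining torus is $t_1=t_2=s$, $t_3=t_4=t$, $t_0=st$. The fibre is given by
\[
ab=0,\qquad aq_1q_2+bq_3q_4+(q_1+q_2)(q_3+q_4)=0,
\]
with $(a,q_3,q_4)\neq0$ and $(b,q_1,q_2)\neq0$.

On the subscheme $b=0$ we have $(q_1,q_2)\neq0$, so $q_1q_2$ and $q_1+q_2$ have no common zero. Hence $a=c(q_1+q_2)$ and $q_3+q_4=-cq_1q_2$ for a unique function $c$. This subscheme is thus the quotient of $\{(q_1,q_2)\neq0,\ (c,q_3)\neq0\}$ with weights $(s,s,t/s^2,t)$. That is $\mathbb{F}_2$, with $(-2)$-curve $c=0$. The subscheme $a=0$ is described symmetrically.

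The two surfaces meet in the reduced curve $c(q_1+q_2)=0$. Its component $c=0$ is the fibre $q_3+q_4=0$ of the second surface, and likewise with the roles exchanged. Finally, the whole fibre is a local complete intersection which is smooth where $(a,b)\neq0$, so it is reduced.
\end{proof}

\subsection{Involution surface bundle structure}

Following \cite[Definition~1]{KT}, an \emph{involution surface bundle} is a flat, projective, generically smooth morphism whose smooth geometric fibres are $\PP^1\times\PP^1$. It has \emph{mild degeneration} if each singular geometric fibre is a nodal quadric (type~I), a product of two reduced singular conics (type~II), the surface in Lemma~\ref{lem:F2} (type~III), or a product of a smooth conic and a reduced singular conic (type~IV).

\begin{theorem}
The morphism $(x:y:z)\colon X_1\to\PP^2$ is surjective, and is an involution surface bundle with mild degeneration. The singular fibres lie over $xyz\Delta=0$.
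\end{theorem}

\begin{proof}
Lemmas~\ref{lem:offconic}--\ref{lem:F2} hold over any algebraically closed extension of $\CC$, and list all fibres. These are surfaces, and source and target are smooth, so the morphism is flat.
\end{proof}

\subsection{Four lines in \texorpdfstring{$\PP^4$}{P4}}

Let $\PP^4\subset\PP^5$ be the hyperplane $\sum_{i<j}w_{ij}=0$. It contains the four disjoint lines $L_i=\{w_{ij}=w_{ik}=w_{il}=0\}$. Let $Y$ be its blowup in these lines.

\begin{proposition}
The variety $X_1$ is obtained from $Y$ by four standard flips.
\end{proposition}

\begin{proof}
Put $w_{ij}=p_{ij}q_iq_j$. Let $Z^-\subset Z$ be the open subset where $w\neq0$ and no star vanishes. We first check that $Z^-/T=Y$. As $\sum w_{ij}=0$, at most one $q_i$ vanishes at any point of $Z^-$. On the chart $q_1=q_2=q_3=1$ we have
\[
w=(p_{12}:p_{13}:p_{23}:q_4p_{14}:q_4p_{24}:q_4p_{34}),\qquad(p_{14},p_{24},p_{34})\neq0,
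\]
which is the usual presentation of $\Bl_{L_4}\PP^4$ as a $\Gm^2$-quotient. Asking that the other three stars are nonzero removes $L_1,L_2,L_3$. The four such charts glue to $Y$.

At a point of $Z^-\setminus Z^+$ a triangle vanishes, say $p_{12}=p_{13}=p_{23}=0$. The definition of $Z^-$ then gives $p_{14}p_{24}p_{34}q_4\neq0$. At a point of $Z^+\setminus Z^-$ we have $w=0$, so $p_{ij}=0$ whenever $q_iq_j\neq0$. By \eqref{eq:open} only one $q_i$ is nonzero, say $q_4$, and again $p_{14}p_{24}p_{34}q_4\neq0$.

So set $p_{14}=p_{24}=p_{34}=q_4=1$. The remaining $\Gm$ acts with weight $1$ on $a=(p_{12},p_{13},p_{23})$ and weight $-1$ on $q_1,q_2,q_3$, and the equation becomes
\[
q_1+q_2+p_{12}q_1q_2+(1+p_{13}q_1+p_{23}q_2)q_3=0.
\]
The points just found lie in the open set $N$ where the coefficient of $q_3$ is nonzero. Eliminating $q_3$, we view $N$ as an invariant neighbourhood of $0$ with coordinates $a$ and $b=(q_1,q_2)$. On it, $Z^+$ is given by $a\neq0$ and $Z^-$ by $b\neq0$.
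\end{proof}

\paragraph{Invariants}
We have $-K_Y=5H-2\sum E_i$, where $H^2E_i=0$, $HE_i^3=1$ and $E_i^4=3$. Vanishing doubly along a line lowers $\chi(\OO_{\PP^4}(5))=126$ by $\chi(\OO_{\PP^1}(5))+3\chi(\OO_{\PP^1}(4))=21$. Lemma~\ref{lem:flip} gives
\begin{align*}
[X_1]&=[\PP^4]+4(1+\LL)(\LL+\LL^2)+4\LL^2=1+5\LL+13\LL^2+5\LL^3+\LL^4,\\
\chi(-K)&=126-4\cdot21=42,\qquad c_1^4=625+4(-160+48)+4=181.
\end{align*}
A projectivity preserving each $L_i$ preserves the six hyperplanes $\langle L_i,L_j\rangle=\{w_{ij}=0\}$. These form a frame of the dual space, so it is the identity. By Lemmas~\ref{lem:flip} and~\ref{lem:blanchard} there are no vector fields. Lemma~\ref{lem:rr} gives the first row of Table~\ref{table}, and rigidity follows since \eqref{eq:chiT} equals $27-210+181+15-13=0$.

\section{The varieties \M{1^5,2;3} and \M{1^4,2^2;3}: the two cousins}\label{sec:X23}

These parametrize $m$ points and $r$ lines in $\PP^2$, where $(m,r)=(5,1)$ for $X_2$ and $(m,r)=(4,2)$ for $X_3$. We write $X$ for either.

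\subsection{The blowup}

Let $\CC^m_0\subset\CC^m$ be the hyperplane $\sum c_k=0$, and put
\[
B=\Gr(m-3,\CC^m_0)^r,
\]
which is $\Gr(2,4)$ or $\PP^2\times\PP^2$. Let $\Lambda_1,\ldots,\Lambda_r$ be the tautological subbundles. The bundle $F=\bigoplus_j\Lambda_j^\vee$ has rank~2, and the coordinates $c_k$ define sections $\sigma_1,\ldots,\sigma_m$ of $F$ with sum zero.

The common zero scheme of $i$ of these sections is $\Gr(m-3,\CC_0^{m-i})^r$. So $S_k=\{\sigma_k=0\}$ is $\PP^2$ or $\PP^1\times\PP^1$, any two of the $S_k$ meet transversally in one point, and no three meet. The fibre product of the blowups $\Bl_{S_k}B$ is
\[
\widetilde B=\{(b,\lambda_1,\ldots,\lambda_m)\mid\lambda_k\subset F_b\text{ is a line containing }\sigma_k(b)\}.
\]
Near a point of $S_k\cap S_l$ it is modelled on $\Bl_0\CC^2\times\Bl_0\CC^2$, so it is smooth and irreducible. Let $E_k\subset\widetilde B$ be the preimage of $S_k$. The fibre over a point lying on exactly $i$ of the surfaces is $(\PP^1)^i$, and such points have codimension $2i$. Thus $\widetilde B\to B$ is semismall.

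\begin{theorem}\label{thm:blowup}
There is an isomorphism $X\cong\widetilde B$. In particular, there are semismall morphisms $X_2\to\Gr(2,4)$ and $X_3\to\PP^2\times\PP^2$.
\end{theorem}

\begin{proof}
Represent the points by $v_k\in V=\CC^3$ and the lines by $\varphi_j\in V^\vee$. Let $R\subset\CC^m$ be the space of relations among the $v_k$, and let $\rho_k\in R^\vee$ be the $k$th coordinate. Put $\alpha_k=(\varphi_j(v_k))_j\in\CC^r$, and define
\[
\iota_j\colon R\to\CC^m_0,\qquad c\mapsto(\varphi_j(v_k)c_k)_k.
\]
Condition \eqref{eq:stability} says that no three of the six objects share a point, and no four are contained in a line. This is equivalent to the following three conditions:
\begin{itemize}
\item[(a)] the $v_k$ span $V$, that is, $\dim R=m-3$;
\item[(b)] for each $j$ the $v_k$ killed by $\varphi_j$ are independent, that is, $\iota_j$ is injective;
\item[(c)] if $m=5$, no four points are collinear, that is, all $\rho_k\neq0$; and if $m=4$, no point lies on both lines, that is, all $\alpha_k\neq0$.
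\end{itemize}
Indeed, (b) excludes two equal points or any three points on a given line. The other forbidden positions involve four collinear points or a point on both lines.

A stable configuration thus defines a point $b=(\iota_j(R))_j\in B$, and the $\iota_j$ identify
\[
F_b=\CC^r\otimes R^\vee,\qquad\sigma_k(b)=\alpha_k\otimes\rho_k.
\]
One of the two tensor factors has dimension~1 and the other has dimension~2. By (c), whichever of $\alpha_k,\rho_k$ lies in the latter is nonzero, so it determines a line $\lambda_k$ containing $\sigma_k(b)$. The point $(b,\lambda)$ does not depend on the scaling of the $v_k$ and $\varphi_j$, or on a basis of $V$. We obtain a morphism $X\to\widetilde B$.

Conversely, given $(b,\lambda)$, choose a vector space $R$ with isomorphisms $\iota_j\colon R\to\Lambda_j$. Factor $\sigma_k(b)=\alpha_k\otimes\rho_k$ so that the vector in the two-dimensional factor is nonzero and determines $\lambda_k$. This factorization is unique up to $(t\alpha_k,t^{-1}\rho_k)$. The map $(\rho_k)\colon R\to\CC^m$ is injective, since $\iota_1$ factors through it. Let $v_k$ be the images of the basis vectors in $V=\CC^m/R$. As $\sum\alpha_k\otimes\rho_k=0$, the assignment $v_k\mapsto\alpha_k$ defines linear forms $\varphi_j$ on $V$.

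Conditions (a)--(c) hold by construction, and they force all $v_k$ and $\varphi_j$ to be nonzero. Other choices only rescale the $v_k$ and $\varphi_j$. So $X\to\widetilde B$ is a bijective morphism of smooth varieties, hence an isomorphism.
\end{proof}

\paragraph{Invariants}
Let $h=c_1(F)$ and $D=-K_B=(m-1)h$, so that $-K_X=D-\sum E_k$. The divisor $E_k$ is a $\PP^1$-bundle over a blowup of $S_k$. On $E_k\cap E_l=\PP^1\times\PP^1$ the classes $D,E_k,E_l$ restrict to $\OO,\OO(-1,0),\OO(0,-1)$. Expanding $(1+\LL)^i$ on the fibres, $\OO(-\sum E_k)=\prod(1-\OO_{E_k})$ in K-theory, and $(D-\sum E_k)^4$, we get
\begin{align*}
[X]&=[B]+m\LL[S_1]+\tbinom m2\LL^2=1+6\LL+17\LL^2+6\LL^3+\LL^4,\\
\chi(-K)&=\chi(B,D)-m\chi(S_1,D)+\tbinom m2,\\
c_1^4&=D^4+m\big((D-E_1)^4-D^4\big)+6\tbinom m2.
\end{align*}
The normal bundle of $S_1$ is $F|_{S_1}$, with $h^2\cdot S_1=r$ and $c_2(F)\cdot S_1=S_1\cdot S_2=1$. The Segre class formula for a blowup gives
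\[
(D-E_1)^4-D^4=\big(-6D^2+4Dh-h^2+c_2(F)\big)\cdot S_1,
\]
which is $-80$ for $m=5$ and $-85$ for $m=4$. Hence
\begin{align*}
X_2:\quad\chi(-K)&=105-5\cdot15+10=40, & c_1^4&=512-5\cdot80+60=172,\\
X_3:\quad\chi(-K)&=100-4\cdot16+6=42, & c_1^4&=486-4\cdot85+36=182.
\end{align*}
An element of $\Aut^0(B)=\PGL(\CC^m_0)^r$ preserving each $S_k$ preserves, in every factor, the $m$ hyperplanes $c_k=0$. These form a frame, so there are no vector fields by Lemma~\ref{lem:blanchard}. Lemma~\ref{lem:rr} gives the middle rows of Table~\ref{table}. Rigidity follows since \eqref{eq:chiT} equals $27-200+172+18-17=0$ and $27-210+182+18-17=0$.

\subsection{Identification with the Segre cousin}\label{sec:cousin}

Let $V_4\subset\wedge^2V_5^\vee$ be a general four-dimensional space of skew forms on $V_5=\CC^5$. The \emph{Segre cousin} is the zero locus
\[
\mathcal{C}=\{(U,V_3)\in\Gr(2,V_4)\times\Gr(3,V_5)\mid\text{every form in $U$ vanishes on $V_3$}\}.
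\]
We use two facts from \cite[\S2 and \S4.1]{Man}. First, $\mathcal{C}$ is a smooth irreducible fourfold. Second, $\PP(V_4)$ meets the degree-five variety $\Gr(2,V_5^\vee)$ in five points $[\omega_1],\ldots,[\omega_5]$ in linearly general position.

Scale so that $\sum\omega_k=0$, and identify $V_4$ with $(\CC^5_0)^\vee$ by $\omega_k=c_k$. Then $U=\Lambda_1^\perp$ identifies $B$ with $\Gr(2,V_4)$. We have $F=V_4/\mathcal{U}$, where $\mathcal{U}$ is the tautological subbundle, and $\sigma_k$ is the class of $\omega_k$.

Let $\mu\colon\Sym^2V_4\to\wedge^4V_5^\vee\cong V_5$ be the wedge product. It is surjective, because this is an open condition on $V_4$ which holds for $\langle f_1\wedge f_2,\ f_3\wedge f_4,\ f_1\wedge f_5,\ f_2\wedge f_3+f_4\wedge f_5\rangle$. So its kernel is spanned by the five independent tensors $\omega_k^2$. We will show that the rational map $U\mapsto\mu(\Sym^2U)$, which appears in \cite[\S4.3]{Man}, is regular on $\widetilde B$.

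\begin{lemma}\label{lem:squares}
Let $U\in B$ and $I=\{k\mid\omega_k\in U\}$. If $\sum a_k\omega_k^2$ lies in $\Sym^2U+\sum_{k\in I}\omega_kV_4$, then $a_k=0$ for all $k\notin I$.
\end{lemma}

\begin{proof}
Restrict the quadratic form $\sum a_kc_k^2$ to $\{c\in\CC^5_0\mid c_k=0\text{ for }k\in I\}$. By assumption its radical contains $\Lambda=U^\perp$. This means that the linear form $f=a_kc_k$ on $\Lambda$ is the same for all $k\notin I$. If $f\neq0$, then $c\in\Lambda$ is determined by $f(c)$, contradicting $\dim\Lambda=2$. So $f=0$. Since $c_k|_\Lambda\neq0$ for $k\notin I$, we get $a_k=0$.
\end{proof}

\begin{theorem}\label{thm:cousin}
The map $U\mapsto(U,\mu(\Sym^2U))$ extends to an isomorphism $X_2\to\mathcal{C}$.
\end{theorem}

\begin{proof}
Work near a point of $X_2=\widetilde B$ over $U$, with $I$ as in Lemma~\ref{lem:squares}. For $k\in I$ choose a local section $n_k$ of $V_4\otimes\OO$ which lifts a generator of $\lambda_k$. There is a local equation $\varepsilon_k$ of $E_k$ such that $u_k=\omega_k-\varepsilon_kn_k$ is a section of $\mathcal{U}$. Then
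\[
\mu(u_k^2)=-\varepsilon_k\,\mu(2\omega_kn_k-\varepsilon_kn_k^2).
\]
Complete the $u_k^2$ to a local frame of $\Sym^2\mathcal{U}$ by sections $s_i$. At our point the tensors $\omega_kn_k$ are independent in $UV_4/\Sym^2U=U\otimes V_4/U$. So the $\omega_kn_k$ and $s_i$ together are independent modulo $\langle\omega_k^2\mid k\in I\rangle$. By Lemma~\ref{lem:squares} their three images under $\mu$ are independent.

Thus $\wedge^3\mu\colon\det\Sym^2\mathcal{U}\to\wedge^3V_5\otimes\OO$ is locally $\prod_{k\in I}\varepsilon_k$ times a nowhere vanishing map. It therefore defines a morphism $X_2\to\Gr(3,V_5)$, under which $\OO(1)$ pulls back to $3h-\sum E_k$. Under the resulting morphism $g\colon X_2\to B\times\Gr(3,V_5)$, the bundle $\OO(1,1)$ pulls back to $4h-\sum E_k=-K_{X_2}$. This is ample, so $g$ is finite.

For any skew form $u$, the vector $\mu(u^2)$ lies in $\ker u$, as one sees from the normal form of $u$. If $u,u'$ is a basis of $U$, then $\mu(u^2)$ and $\mu(u'^2)$ are therefore orthogonal for $u$ and for $u'$, hence for all of $U$. As squares span $\Sym^2U$, the space $\mu(\Sym^2U)$ is isotropic for $U$. So $g$ maps into $\mathcal{C}$, and onto it for dimension reasons. It is birational because $X_2\to B$ is. A finite birational morphism onto a smooth variety is an isomorphism.
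\end{proof}

\section{The variety \M{1^7;2}: the Fano model of \texorpdfstring{$\Bl_6\PP^4$}{Bl6 P4}}\label{sec:X4}

Seven points $x_0,\ldots,x_6\in\PP^1$ are stable if and only if no four coincide.

\subsection{Identification with the Fano model}

Let $Y$ be the blowup of $\PP^4=\PP(\CC^6/\CC(1,\ldots,1))$ in the six points $o_1,\ldots,o_6$ given by the basis vectors. Its Fano model is obtained by flipping the strict transforms of the fifteen lines $\langle o_k,o_l\rangle$, see \cite[Example~25]{Cas}.

\begin{proposition}
The variety $X_4$ is obtained from $Y$ by standard flips in these fifteen curves.
\end{proposition}

\begin{proof}
Let $\Omega\subset(\PP^1)^7$ be the open set where $x_0$ equals at most one other point, and no five of $x_1,\ldots,x_6$ coincide. We claim that $(\infty,x_1,\ldots,x_6)\mapsto[x_1,\ldots,x_6]$ induces $\Omega/\PGL_2=Y$. On the chart $x_0\notin\{x_1,\ldots,x_5\}$ put $x_0=\infty$, $x_1=0$ and $x_6=\beta/\alpha$. The pairs of nonzero vectors $(x_2,\ldots,x_5)$ and $(\alpha,\beta)$, modulo the two remaining scalings, form $\Bl_{o_6}\PP^4$ via $(\alpha x_2:\cdots:\alpha x_5:\beta)$. The other conditions defining $\Omega$ remove $o_1,\ldots,o_5$. The six such charts glue to $Y$.

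A configuration in $\Omega$ is unstable exactly when four of $x_1,\ldots,x_6$ coincide, say $x_1=\cdots=x_4$. This is the strict transform of $\langle o_5,o_6\rangle$. A stable configuration lies outside $\Omega$ exactly when $x_0$ equals two other points, say $x_0=x_5=x_6$. Both loci lie in the open set where $\{x_0,x_5,x_6\}$ is disjoint from $\{x_1,\ldots,x_4\}$. There put $x_0=\infty$ and $x_1=0$, and take the coordinates
\[
a=(x_2,x_3,x_4),\qquad b=(1/x_5,1/x_6),
\]
subject to $a_ib_j\neq1$. The remaining $\Gm$ acts with weights $1$ and $-1$. Stability means $a\neq0$, and $\Omega$ is given by $b\neq0$.
\end{proof}

\paragraph{Invariants}
We have $-K_Y=5H-3\sum E_k$ with $E_k^4=-1$, and a triple point in $\PP^4$ has length~15. Lemma~\ref{lem:flip} gives
\begin{align*}
[X_4]&=[\PP^4]+6(\LL+\LL^2+\LL^3)+15\LL^2=1+7\LL+22\LL^2+7\LL^3+\LL^4,\\
\chi(-K)&=126-6\cdot15=36,\qquad c_1^4=625-6\cdot81+15=154.
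\end{align*}
The $o_k$ form a frame, so there are no vector fields by Lemmas~\ref{lem:flip} and~\ref{lem:blanchard}. Lemma~\ref{lem:rr} gives the last row of Table~\ref{table}, and rigidity follows since \eqref{eq:chiT} equals $27-180+154+21-22=0$.

\subsection{The morphism to the Segre cubic}

The Segre cubic is the quotient $(\PP^1)^6/\!/\PGL_2$ for the symmetric linearization \cite[Chapter~I]{DO}. Six points are semistable if and only if no four coincide.

\begin{proposition}
Forgetting $x_0$ defines a morphism from $X_4$ to the Segre cubic. Its general fibre is $\PP^1$, and it is not flat.
\end{proposition}

\begin{proof}
Forgetting a point of a stable configuration leaves a semistable one, so the morphism exists. Over six distinct points, $x_0$ is arbitrary and the fibre is $\PP^1$. The surface $x_1=x_2=x_3$ in $X_4$ is contracted to a point, because each of its sextuples has $(0,0,0,\infty,\infty,\infty)$ in its orbit closure. So the fibre dimension is not constant.
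\end{proof}

This completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:models}.

\end{document}
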